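\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\Si}{\mathfrak S}
\newcommand{\X}{\mathcal X}\newcommand{\Hu}{\mathcal H}\newcommand{\Sh}{\mathcal S}
\newcommand{\N}{\mathcal N}\newcommand{\OO}{\mathcal O}
\newcommand{\An}{\mathcal A_{1,n}}\newcommand{\At}{\tilde{\mathcal A}_{1,n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pf}{pf}\DeclareMathOperator{\ch}{ch}
\newtheorem*{thmu}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
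\title{Chern Numbers and Hodge Numbers of Moduli Spaces\\
of $(1,n)$-Polarized Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\An$ be the moduli space of $(1,n)$-polarized abelian surfaces with a
canonical level structure. For a prime $n\ge5$, Hulek, Kahn and Weintraub
\cite{HKW} described its Igusa compactification, and Zintl \cite{Z} computed the
canonical divisor and the Chern numbers of a desingularization $\At$. The Chern
numbers give two linear relations among the five unknown Hodge numbers. In this
paper we drop the hypothesis that $n$ is prime, and we determine every Hodge number.

Write $J_k(n)=n^k\prod_{p\mid n}(1-p^{-k})$ and put
\[
\kappa=J_2(n),\quad \mu=J_4(n),\quad s=\sum_{dm=n}mJ_2(d)J_2(m),\quad
\eps=\begin{cases}0&n\text{ odd},\\1&n\equiv2\bmod4,\\3/4&n\equiv0\bmod4.\end{cases}
\]
The smooth projective model $\At$ is constructed in Part I. For prime $n$ it is
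the model of \cite{Z}. The formula $K=3L-D-\frac12R-\frac12E$ of \cite{Z} holds
for all $n\ge5$ (Theorem \ref{can}), and in Part II we prove the following.

\begin{thmu}
For every integer $n\ge5$ the Chern numbers of $\At$ are
\begin{align*}
c_1^3&=-\frac{3(n-40)}{320}\,\mu-\frac{11}{12}\,s
 -\kappa\Big(\frac{63n+248}{96}+\eps\,\frac{13n-90}{36}\Big),\\
c_1c_2&=-\frac{n-30}{240}\,\mu-\frac s4-\frac{\kappa}{24}\big(25n-120+\eps(5n-36)\big),\\
c_3&=-\frac{n\mu}{1440}+\frac s{12}
 -\kappa\Big(\frac{55n-864}{144}+\eps\,\frac{n-12}{18}\Big).
\end{align*}
\end{thmu}

For $n=p$ we have $\mu=(p^2+1)\kappa$ and $s=(p+1)\kappa$, and these become Zintl's
formulae. The next result, proved in Part III, goes beyond \cite{Z} for primes as
well. Let $\nu(t)$ be the number of normalized newforms in $S_4(\Gamma_0(t))$ with
root number $+1$, and let $\sigma_1$ be the sum of divisors.

\begin{thmu}
For every $n\ge5$ the Hodge numbers of $\At$ are $h^{1,0}=h^{2,0}=0$ and
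\begin{gather*}
h^{1,1}=\frac{n^2+\gcd(n,2)^2+3\kappa}2+3+\sum_{t\mid n}\sigma_1(n/t)\,\nu(t),\\
h^{3,0}=1-\frac{c_1c_2}{24},\qquad h^{2,1}=1+h^{1,1}-h^{3,0}-\frac{c_3}2 .
\end{gather*}
The Picard number equals $h^{1,1}$.
\end{thmu}

Gritsenko \cite{G} showed that $\An$ is not unirational for $n\ge13$, leaving out
$n=14$, $15$, $16$, $18$, $20$, $24$, $30$, $36$. It is of general type for primes
$n\ge37$ by \cite{HS,GH}. In Part IV we settle the eight values, and we complete
the Kodaira classification for primes.

\begin{thmu}
Let $n\ge5$. Then $\At$ is unirational if and only if $n\le12$. It has Kodaira
dimension $0$ for $n=13$. It is of general type if $n\ge14$ has a prime factor
$p\ge11$, and in particular for every prime $n\ge17$.
\end{thmu}

For the other $n\ge14$ we only show that the Kodaira dimension is positive.
Part IV also contains the dimension of the space of cusp forms in every weight
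$k\ge3$, and two corrections to \cite{Z}.

Like Yamazaki \cite{Y} and Zintl we use Riemann--Roch on a toroidal
compactification. Composite $n$ becomes manageable because we work on the orbifold
itself, whose boundary has the same local structure at every corank two cusp. The
branch locus and the cusps for composite $n$ were studied earlier by Brasch
\cite{B} and by Friedland and Sankaran \cite{FS}; we prove what we need about them.
For $h^{1,1}$ we rely on Weissauer's description of the second cohomology and on
the newform theory of Roberts and Schmidt. The new step there is Theorem \ref{local}.

\section*{Part I: The compactification}
\setcounter{section}{1}\setcounter{thm}{0}

We fix $n\ge5$. For a lattice $M=\Z x\oplus\Z y$ with an alternating form put
$\pf M=|\langle x,y\rangle|$. Let $\Lambda=\Lambda^{(1)}\oplus\Lambda^{(2)}$ be
the orthogonal sum of two such lattices with Pfaffians $1$ and $n$. Put
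$W=\Lambda\otimes\Q$ and $A=\Lambda^\vee/\Lambda\cong(\Z/n)^2$. Let $\Si_g$ be the
Siegel space of degree $g$. Points of $\Si_2$ are written
$\left(\begin{smallmatrix}z_1&z_2\\z_2&z_3\end{smallmatrix}\right)$.

\begin{defi}
We set $\Gamma=\{g\in\Sp(\Lambda):(g-1)\Lambda^\vee\subset\Lambda\}$ and
$\An=\Gamma\backslash\Si_2$. The same condition on $\Lambda_p=\Lambda\otimes\Z_p$
defines a group $\Gamma_p$.
\end{defi}

The quotient $\Sp(\Lambda)/\Gamma\cong\SL_2(\Z/n)$ has order $n\kappa$. For
$v\in\Lambda$ the transvection $t_v(x)=x+\langle x,v\rangle v$ lies in $\Gamma$.

Let $M\subset\Lambda$ be primitive of rank two with $\pf M=m>0$. Then $\Lambda^\vee$
projects onto $M^\vee$. Hence the elements of $\Gamma$ that are trivial on $M^\perp$
form the principal congruence subgroup $\Gamma_M\cong\Gamma(m)$ of $\SL(M)$. The
splitting $W=M_\Q\oplus M^\perp_\Q$ defines a surface $\Si_M\cong\Si_1\times\Si_1$,
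given by $z_2=0$ in suitable coordinates. If $m\le2$, then $\iota_M=-1\in\Gamma_M$
is the reflection $z_2\mapsto-z_2$.

\begin{lemma}\label{witt}
{\rm(a)} Let $(x,y)$ and $(x',y')$ be bases of primitive submodules of
$\Lambda_p^\vee$. If they are congruent modulo $\Lambda_p$ and
$\langle x,y\rangle=\langle x',y'\rangle$, then they are $\Gamma_p$-equivalent.

{\rm(b)} Reduction modulo $\Lambda$ is a bijection from the set of $\Gamma$-orbits
of primitive vectors of $\Lambda^\vee$ to $A$.
\end{lemma}

\begin{proof}
Suppose that $U\subset\Lambda_p$ is a submodule with $u=y'-y\in U$ and
$\langle y,U\rangle=\langle y',U\rangle=\Z_p$. If $c=\langle y,y'\rangle$ is a
unit, the transvection $z\mapsto z+c^{-1}\langle z,u\rangle u$ sends $y$ to $y'$.
Otherwise choose $w\in U$ with $\langle y,w\rangle$ and $\langle y',w\rangle$ units,
and pass through $y+w$. So transvections along $U$ carry $y$ to $y'$. For (a),
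apply this first to $x,x'$ with $U=\Lambda_p$, and then to $y,y'$ with
$U=\Lambda_p\cap x^\perp$.

The first of these steps proves injectivity in (b) locally. It follows globally by
strong approximation for the stabilizer of a vector, which is an extension of
$\SL_2$ by a unipotent group. Adding a basis vector of $\Lambda^{(1)}$ to a vector
of $\Lambda^{(2)\vee}$ gives a primitive representative of any class.
\end{proof}

Let $h\subset\Lambda$ be a primitive isotropic sublattice of rank two. The elements
of $\Gamma$ that are trivial on $h$ form a group $U(h)$, and $g\mapsto g-1$
identifies it with the symmetric tensors in $h\otimes h$. For each basis $x,y$ of
$h$ the tensors $x^2,y^2,(x+y)^2$ are a basis of $U(h)$. The cones they span form
the Legendre decomposition. Let $X$ be the associated toroidal compactification. It
is projective by \cite[Ch.~IV]{AMRT}, the polarization function having value $1$ on
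all $v^2$ with $v$ primitive.

Since the cones are basic, $X$ is the coarse space of a smooth orbifold $\X$ with
normal crossing boundary $D$. Intersection numbers on orbifolds are counted with
the usual weights. Let $\E$ be the extended Hodge bundle and $L=\det\E$. By \cite{M},
\[
\Omega^1_\X(\log D)=\mathrm{Sym}^2\E,\qquad K_\X=3L-D,\qquad \ch_2(\E)=0 .
\]

Let $v\in\Lambda$ be primitive with $\langle v,\Lambda\rangle=d\Z$, and put $m=n/d$.
Then $v/d$ is primitive in $\Lambda^\vee$ and has order $d$ in $A$. By Lemma
\ref{witt} there are $J_2(d)$ orbits of such vectors, and the components $D_v$ of
$D$ correspond to $A/\pm1$.

Write $v^\perp\cap\Lambda=\Z v\oplus M$, so that $\pf M=m$. An element of $\Gamma$
preserving $\Z v$ acts on $M\cong(v^\perp\cap\Lambda)/\Z v$ through $\Gamma(m)$,
because $v^\perp\cap\Lambda^\vee$ maps onto $M^\vee$. Hence the stabilizer of $v$ is
generated by $\Gamma_M$, $t_v$ and the maps
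\[
u_w(x)=x+\langle x,v\rangle w+\langle x,w\rangle v\qquad(w\in M).
\]
Modulo $t_v$ it is $\Gamma(m)\ltimes\Z^2$. For primitive $y\in M$ the rays adjacent
to $v^2$ in $U(\Z v+\Z y)$ are the $(y+jv)^2$, and the $u_w$ shift $j$ by $m\Z$. So
for $d\ge3$ the normalization of $D_v$ is the elliptic modular surface $\Sh(m)$,
whose singular fibres are $m$-gons. It is an orbifold if $m\le2$. For $d\le2$ the
normalization is the orbifold quotient of $\Sh(m)$ by an involution acting as $-1$
on the fibres. A sum over the boundary components is therefore
$\frac12\sum_{dm=n}J_2(d)$ times the value on $\Sh(m)$. The degree of $L$ on the
base of $\Sh(m)$ is
\[
\lambda_m=mJ_2(m)/24 .
\]
We write $p_1=2\ch_2(\Omega^1)$, and $e$ for the orbifold Euler number.

\begin{prop}\label{main}
On $\X$ we have $L^2D=0$ and
\begin{gather*}
L^3=\frac{n\mu}{2880},\qquad LD^2=-\frac\mu{24},\qquad D^3=-\frac{11s}{12},\\
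Lp_1=L^3+LD^2,\qquad Dp_1=-\frac{5s}{12},\qquad e(\X)=-\frac{n\mu}{1440}+\frac s{12}.
\end{gather*}
\end{prop}

\begin{proof}
Choose a unimodular $\Lambda_0\supset\Lambda$ with cyclic quotient, and write
$\Lambda^\vee=\Lambda_0+\Z w/n$. The stabilizer of $w\bmod n$ has index $\mu$ in
$\Sp(\Lambda_0)$. It maps onto $\Lambda_0/\Lambda$ by $g\mapsto(gw-w)/n$, with
kernel $\Gamma$. So $\Gamma$ has index $n\mu$ in $\Sp_4(\Z)$. For the latter group
$L^3=1/2880$, and its Euler characteristic is $-1/1440$.

Let $\N$ be the normal bundle of the immersion $\Sh(m)\to\X$. The relation
$(y+v)^2+(y-v)^2=2y^2+2v^2$ shows that $\N$ has degree $-2$ on each component of a
singular fibre. Along the zero section $\N$ is trivialized by the
$\Gamma_M$-invariant coordinate $e^{2\pi iz_3}$. Let $\Sigma$ be the sum of the
$m^2$ disjoint torsion sections, each of square $-\lambda_m$. Then $m\N+2\Sigma$
has degree $0$ on all fibre components. These and the zero section span the
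rational N\'eron--Severi group \cite{Sh}, so $m\N+2\Sigma$ is a multiple of $L$.
Restriction to the zero section gives $\N\equiv-\frac2m(\Sigma+L)$.

The sum of the singular fibres is $\Delta\equiv\frac{12}mL$. It has $12\lambda_m$
nodes, and
\[
L\N=-2m\lambda_m,\qquad \N^2=4\lambda_m,\qquad \N\Delta=-24\lambda_m .
\]
Now $D$ restricts to $\N+\Delta$. By the residue sequence, $p_1$ is $L^2$ plus the
direct image of $\N$ from the normalization of $D$. Among the boundary strata only
the triple points contribute to $e$, and each of them gives three nodes. It remains
to sum, using $\frac12\sum J_2(d)\lambda_m=s/48$ and $\sum m^2J_2(d)J_2(m)=\mu$.
The last identity holds because $J_k$ has Dirichlet series $\zeta(z-k)/\zeta(z)$.
\end{proof}

\begin{prop}\label{fix}
All isotropy groups of $\X$ are cyclic. Their nontrivial elements have the
following fixed loci, where $\zeta$ denotes the eigenvalue on $L$.

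{\rm(a)} The involutions have $\zeta=-1$. They fix a smooth divisor $\Hu$, the
closure of the image of all $\Si_M$ with $\pf M\le2$.

{\rm(b)} There are two curves $C_1,C_2\subset\Hu$, isomorphic to the modular curve
$X(n)$, with isotropy groups of order $4$ and $6$. The conormal eigenvalues are
$\zeta^2,\zeta$, on line bundles of degrees $0,\lambda_n$. Each curve meets $D$
transversally in $\kappa/2$ points.

{\rm(c)} Each of the $\kappa/2$ boundary components $\Sh(1)$ contains two further
points, with isotropy groups of order $4$ and $3$. The cotangent eigenvalues are
$\zeta^2,\zeta,\zeta^2$, the last one on $\OO(-D)$.
\end{prop}

\begin{proof}
\underline{Case 1:} Interior points. For $g\in\Gamma$ the integer $\det(g-1)$ is
divisible by $[\Lambda^\vee:\Lambda]=n^2>16$. If $g\ne1$ has finite order, it
therefore has eigenvalue $1$, and it lies in some $\Gamma_M$. Then $\pf M=1$, or
$\pf M=2$ and $g=\iota_M$. An isotropy group thus acts on $W_{\mathbb R}\cong\C^2$
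by complex reflections, so the determinant embeds it in $\C^*$.

The lattices with $\pf M=1$ form one $\Sp(\Lambda)$-orbit. This is one
$\Gamma$-orbit, because $\SL(\Lambda^{(2)})$ maps onto $\SL_2(\Z/n)$. The
stabilizer is $\SL_2(\Z)\times\Gamma(n)$, and the two elliptic points of the first
factor give (b). The conormal directions are $dz_1$ and $dz_2$.

\underline{Case 2:} Corank one points of $D_v$. There is no isotropy if $d,m\ge3$.

If $d\le2$, then $m\ge3$, and a nontrivial isotropy element $g$ has $gv=-v$ and is
trivial on $v^\perp/v$. So $g\in\Gamma_{M'}$, where $M'$ is the lattice in its
generalized $(-1)$-eigenspace. Here $(\pf M')^2$ divides $\det(g-1|M')=4$. Hence
$g\equiv\iota_{M'}$ modulo $t_v$.

If $m\le2$, then $d\ge3$, and the isotropy groups are those of
$\Gamma(m)\ltimes\Z^2$. Their involutions lift to the involutions $\iota_Mu_w$ of
$\Gamma$, which are reflections by Case 1. Other elements occur only for $m=1$, in
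the two elliptic fibres with extra automorphisms. Apart from the origins, which lie
on $C_1$ and $C_2$, they fix one $2$-torsion point and one pair of opposite
$3$-torsion points. The cotangent bundle of $\Sh(1)$ is there an extension of $L$ by
$L^2$. The weak Jacobi form of weight $-2$ and index $1$ vanishes only on the zero
section \cite[\S9]{EZ}, so it identifies $\OO(-D)$ with $L^2$ at these points.
This gives (c).

\underline{Case 3:} Corank two points. The isotropy group is a finite subgroup of
$\mathrm{GL}(h)$, and it acts trivially on the group $(h_\Q\cap\Lambda^\vee)/h$ of
order $n>4$. As in Case 1, each nontrivial element is a reflection of $h$. So the
group has order at most two.

Let $g\in\Gamma$ induce such a reflection, fixing the primitive vector $v\in h$.
Then $g$ has eigenvalue $-1$ on $v^\perp/v$, so $m\le2$. Choosing $M$ to meet $h$,
we get $g\equiv\iota_Mu_w$ modulo $U(h)$ for some $w$. Thus $g$ may be taken to be
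an involution $\iota_{M'}$. With the origin of the torus chosen on its fixed locus,
it acts torically. Let $u\in h\cap M'$ be primitive. There are two possibilities.

\emph{Type I:} $h=\Z u\oplus\Z v$. The only invariant cone of dimension at least
two is $\langle u^2,v^2\rangle$. The action on its chart $\C^2\times\C^*$ is
$(q_1,q_2,q)\mapsto(q_1,q_2,q^{-1})$.

\emph{Type II:} $h=\Z x\oplus\Z y$ with $u=x-y$ and $v=x+y$. The invariant maximal
cones are $\langle x^2,y^2,u^2\rangle$ and $\langle x^2,y^2,v^2\rangle$. On each of
their charts two coordinates are interchanged.

In both cases the fixed locus is a smooth surface with no component in $D$.
\end{proof}

Dividing out the reflections, we see that $X$ has transversal singularities
$\frac12(1,1)$ and $\frac13(1,1)$ along $C_1$ and $C_2$. It also has $\kappa/2$
points of each of the types $\frac12(1,1,1)$ and $\frac13(1,1,2)$.

\begin{defi}
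The resolution $\At\to X$ is obtained as follows. Blowing up $C_1$, $C_2$ and the
points $\frac12(1,1,1)$ gives divisors $E^{(1)},E^{(2)},E^{(3)}$. The blow up of
the points $\frac13(1,1,2)$ with these weights gives $E^{(4)}$. Blowing up the
resulting points $\frac12(1,1,1)$ gives $E^{(5)}$.
\end{defi}

Let $R\subset X$ be the image of $\Hu$. We keep the letters $D,R$ for strict transforms.

\begin{thm}\label{can}
For all $n\ge5$ we have $K_{\At}=3L-D-\frac12R-\frac12E$, where
$E=\frac12E^{(1)}+E^{(2)}+\frac12E^{(3)}$.
\end{thm}

\begin{proof}
We have $K_X+D+\frac12R=3L$. Each component of $E^{(1)},\dots,E^{(5)}$ is a
monomial valuation in the eigencoordinates of Proposition \ref{fix}. Its weights on
the two coordinates that do not define $D$ are, respectively,
\[
(\tfrac12,\tfrac14),\quad(\tfrac13,\tfrac16),\quad(\tfrac12,\tfrac14),\quad
(\tfrac13,\tfrac23),\quad(\tfrac23,\tfrac13).
\]
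Its discrepancy for $(X,D+\frac12R)$ is the sum of these two weights minus $1$.
\end{proof}

We also need intersection numbers on $\Hu$. Its boundary consists of three curves
$B_1,B_2,F$. Here $B_1$ comes from the $D_u$ with $u\in M$, and $B_2$ from the $D_v$
with $v\in M^\perp$. At a cusp of type I they meet transversally. At a cusp of type
II they are joined by a component of $F$, which belongs to the ray
$x^2+y^2=\frac12(u^2+v^2)$. In the chart it is a $(-2)$-curve, and it lies in the
double locus of $D$. With $B=B_1+B_2$ we get
\begin{equation}\label{onH}
D|_\Hu=B+2F,\qquad K_\Hu=2L-B-F,\qquad \N_\Hu=F-L,
\end{equation}
the last formula by adjunction.

\begin{prop}\label{hum}
The intersection numbers on $\Hu$ are given in table 1. Moreover
$p_1(\Hu)=-\frac34\kappa$ and $e(\Hu)=2L^2-2LB+(1+\eps)\kappa$.
\end{prop}

\noindent\emph{Table 1:} Intersection numbers on $\Hu$
\[
\renewcommand{\arraystretch}{1.3}
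\begin{array}{c|ccc}
\cdot&L&B&F\\\hline
L&\frac{7+4\eps}{288}\,n\kappa&\frac{2n+2+\eps(n+4)}{24}\,\kappa&0\\
B&&(\frac34+2\eps)\kappa&\frac12\kappa\\
F&&&-\frac12\kappa
\end{array}
\]

\begin{proof}
Let $i_M$ be the index in $\SL(M)\times\SL(M^\perp)$ of the stabilizer of $\Lambda$.
The $\Sp(\Lambda)$-orbit of $M$ contributes
\begin{equation}\label{vol}
n\kappa\cdot i_M\cdot2\lambda_1^2=i_M\,n\kappa/288
\end{equation}
to $L^2$. For $\pf M=1$ we have $i_M=1$. For $\pf M=2$ the group
$\Lambda/(M\oplus M^\perp)$ is the graph of an isomorphism between subgroups of
order $c$ of $\frac12M/M$ and $\frac12M^\perp/M^\perp$, and $\pf M^\perp=cn/2$. For
$c=1,2,4$ there are $1,9,6$ such graphs, permuted transitively. They define an
integral lattice of type $(1,n)$ exactly when $n\equiv2\bmod4$, $n$ is even, and
$n$ is odd, respectively. So the $i_M$ add up to $7+4\eps$.

The curve $B$ consists of the fixed multisections, of degree $4$, on the surfaces
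$\Sh(m)$ with $d\le2$ or $m\le2$. Hence $LB=\frac1{12}\sum mJ_2(d)J_2(m)$, summed
over these pairs. This is the stated value, since $3J_2(n/2)=\eps\kappa$ for even $n$.

Each cusp of type I or II lies on exactly one branch of $B_2$, and $B_2$ consists of
the multisections with $m\le2$. On each of the $\kappa/2$ surfaces $\Sh(1)$ the
multisection meets the singular fibre in two smooth points (type I) and in the node
(type II). On each of the $\eps\kappa/6$ surfaces $\Sh(2)$ it meets the singular
fibres in $12$ smooth points. All these points have weight $\frac12$, so
\[
B_1B_2=(\tfrac12+\eps)\kappa,\qquad B_iF=\tfrac14\kappa,\qquad F^2=-\tfrac12\kappa .
\]

On $\Hu$ we have $\E=L_1\oplus L_2$, with $L_i^2=L_iF=0$. The discriminant cusp form
in the $i$-th variable shows that $B_i+\frac12F$ is a multiple of $L_i$ on each
component of $\Hu$. Hence $B_i^2=-\kappa/8$. The logarithmic cotangent bundle of
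$\Hu$ is $L_1^{\otimes2}\oplus L_2^{\otimes2}$, so $p_1(\Hu)=B_1^2+B_2^2+F^2$.
Finally $e(\Hu)=\frac12(K_\Hu^2-p_1(\Hu))$.
\end{proof}

\section*{Part II: The Chern numbers}
\setcounter{section}{2}\setcounter{thm}{0}

Put $\chi(k)=\chi(\X,\OO(kL-D))$. Kawasaki's theorem \cite{K} states that
\[
\chi(k)=\sum_{(Y,g)}\int_Y\frac{\ch_g(\OO(kL-D))\,\mathrm{td}(Y)}{\prod_j(1-\zeta_je^{x_j})}.
\]
Here $Y$ runs through the fixed components of the isotropy elements $g$, the
identity included. The $\zeta_j$ and $x_j$ are the eigenvalues and Chern roots of
the conormal bundle. We put $\xi=kL-D-\frac12K_\X=(k-\frac32)L-\frac12D$ and use
$\mathrm{td}(Y)=e^{-K_Y/2}(1-p_1(Y)/24)$.

\medskip\noindent
\underline{Case 0:} The identity. By Proposition \ref{main} its contribution is
\[
t_0(k)=\frac{\xi^3}6-\frac{\xi p_1}{24}
=\frac{(k-1)(k-2)(2k-3)}{34560}\,n\mu-\frac{2k-3}{576}\,\mu+\frac s{96}.
\]

\noindent\underline{Case 1:} The divisor $\Hu$. By \eqref{onH} and Proposition
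\ref{hum} we get
\begin{align*}
t_1(k)&=\frac{(-1)^k}2\Big(\frac{\xi^2}2-\frac{p_1(\Hu)}{24}-\frac{\N_\Hu^2}8\Big)\\
&=(-1)^k\kappa\Big(\frac{(k-1)(k-2)(7+4\eps)n}{1152}
-\frac{(2k-3)(2n+2+\eps(n+4))}{192}+\frac{3+4\eps}{32}\Big).
\end{align*}

\noindent\underline{Case 2:} The curves $C_1$ and $C_2$. Their canonical class is
$2L-D$, and $g$ acts trivially on $\OO(-D)$. So they contribute
\[
t_2(k)=\frac\kappa{24}\sum_{w=4,6}\frac1w\sum_{\substack{\zeta^w=1\\\zeta\ne\pm1}}
\frac{\zeta^k}{(1-\zeta)(1-\zeta^2)}
\Big(\Big(k-1+\frac\zeta{1-\zeta}\Big)n-6\Big).
\]

\noindent\underline{Case 3:} The isolated fixed points. They contribute
\[
t_3(k)=\frac\kappa2\sum_{w=3,4}\frac1w\sum_{\substack{\zeta^w=1\\\zeta\ne\pm1}}
\frac{\zeta^{k+2}}{(1-\zeta)(1-\zeta^2)^2}.
\]

\begin{thm}
The Chern numbers of $\At$ are those stated in the introduction.
\end{thm}

\begin{proof}
$(i)$ Since $X$ has quotient singularities, $\chi(3)=\chi(\At,K)=-c_1c_2/24$.
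The four contributions are
\begin{gather*}
t_0(3)=\frac{n-30}{5760}\,\mu+\frac s{96},\qquad
t_1(3)=\frac{11n-36+\eps(5n-36)}{576}\,\kappa,\\
t_2(3)=\frac{7n-17}{288}\,\kappa,\qquad t_3(3)=-\frac{25}{288}\,\kappa .
\end{gather*}
Their sum gives $c_1c_2$.

$(ii)$ The class $K_X$ pulls back to $3L-D-\Hu$ on $\X$. Expanding its cube with
\eqref{onH}, we find
\[
K_X^3=\frac{3(n-40)}{320}\,\mu+\frac{11}{12}\,s+\big(-37L^2+21LB-3B^2\big)_\Hu+2\kappa .
\]
The blow up of $C_1$ is crepant. The divisor $E^{(2)}$ has discrepancy $-\frac13$,
and $K_XC_2=4\lambda_n-\kappa/2$. Along $C_2$ the space $X$ is the quotient, by
scalar cube roots of unity, of a threefold in which the curve has normal bundle of
degree $-2\lambda_n$. Hence $(E^{(2)})^3=18\lambda_n$ and
$K_X(E^{(2)})^2=-3K_XC_2$. This blow up therefore changes $K^3$ by
\[
-K_XC_2-\tfrac1{27}\cdot18\lambda_n=-\tfrac7{36}n\kappa+\tfrac12\kappa .
\]
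Blowing up a point $\frac12(1,1,1)$ adds $(\frac12)^3\cdot4=\frac12$. The weighted
blow up of a point $\frac13(1,1,2)$ adds $(\frac13)^3\cdot\frac92=\frac16$. So the
points add $\frac\kappa2(\frac12+\frac16+\frac12)=\frac7{12}\kappa$. With table 1
we obtain $c_1^3=-K_{\At}^3$.

$(iii)$ The Euler number of $X$ is the sum of the orbifold Euler numbers of all
pairs $(Y,g)$, that is,
\[
e(\X)+e(\Hu)+(\tfrac24+\tfrac46)\,e(X(n))+(\tfrac24+\tfrac23)\tfrac\kappa2,
\qquad\text{where } e(X(n))=\tfrac{6-n}{12}\,\kappa .
\]
The resolution replaces the two curves by ruled surfaces. It replaces the points by
$\PP^2$, and by a ruled rational surface meeting a $\PP^2$ in a line, respectively.
This adds $2e(X(n))+(2+4)\frac\kappa2$, and we obtain $c_3$.
\end{proof}

\section*{Part III: The Hodge numbers}
\setcounter{section}{3}\setcounter{thm}{0}

The next proof uses Jacobi forms of weight one in the way Ibukiyama \cite{I} does.

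\begin{prop}\label{van}
We have $h^{1,0}(\At)=h^{2,0}(\At)=0$.
\end{prop}

\begin{proof}
By Kazhdan's property (T) we have $H^1(\Gamma,\Q)=0$, so $h^{1,0}=0$. A holomorphic
$2$-form gives a $\Gamma$-invariant section $\Phi$ of $\mathrm{Sym}^2\E\otimes L$ on
$\Si_2$. As $\E$ is a subbundle of $W^*\otimes\OO$, each $v\in W$ yields a section
$\Phi(v,v)$ of $L$, invariant under the stabilizer of $v$.

Take $v\in\Lambda$ primitive with $m=1$. Its stabilizer is the full Jacobi group
over $\SL_2(\Z)$. By the Koecher principle the Fourier--Jacobi coefficients of
$\Phi(v,v)$ are holomorphic Jacobi forms of weight $1$ for this group. All such
forms vanish, whatever the index, by Skoruppa's theorem \cite[Thm.~5.7]{EZ}. So
$\Phi(v,v)=0$ on a $\Gamma$-orbit. This orbit is Zariski dense in $W$, whence $\Phi=0$.
\end{proof}

To compute $h^{1,1}$ we recall the Saito--Kurokawa packets. Let $\tau$ be an
irreducible tempered representation of $\mathrm{PGL}_2$ over a local field. Let
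$\pi^+(\tau)$ be the Langlands quotient of the representation
$|\cdot|^{1/2}\tau\rtimes|\cdot|^{-1/2}$ of $\mathrm{PGSp}_4$, induced from the
Siegel parabolic. Over $\Q_p$, if $\tau$ is square integrable, there is a second
representation $\pi^-(\tau)$. We use the following known results.

\medskip\noindent
(A) The space $H^2(\An,\C)$ is square integrable cohomology, and so is pure of
weight two. Apart from characters, the discrete automorphic representations of
$\mathrm{GSp}_4$ with cohomology of type $(1,1)$ are the character twists of
\[
\pi^+(\tau_\infty)\otimes\bigotimes\nolimits_p\pi^{e_p}(\tau_p).
\]
Here $\tau$ belongs to a newform of weight $4$ with trivial character, and
$\prod e_p$ is its root number. Each occurs once, and the archimedean factor has a
one-dimensional $H^{1,1}$. See \cite{W1,W2} and \cite[\S4]{HH} for the cohomology,
and \cite{PS,Wa,Ga} for the packets and multiplicities. The twists account for the
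connected components of the Shimura variety, so
\begin{equation}\label{h11}
H^{1,1}(\An)\cong\C L\oplus\bigoplus_{\tau,(e_p)}\bigotimes_p\pi^{e_p}(\tau_p)^{\Gamma_p}.
\end{equation}

\noindent
(B) Over $\Q_p$ the representation $\pi^+(\tau)$ is the $\psi$-theta lift to
$\mathrm{SO}(3,2)$ of a $\psi$-generic representation of $\widetilde{\SL}_2$. The
representation $\pi^-(\tau)$ is a theta lift from the similitude group of the norm
form of the quaternion division algebra $\mathbb D$. See \cite{Sch,Ga}.

\medskip\noindent
(C) Let $\tau$ have conductor $p^a$, and let $K(p^r)$ be the paramodular group,
i.e.\ the stabilizer in $\mathrm{GSp}_4(\Q_p)$ of a lattice of type $(1,p^r)$. Then
$\pi^+(\tau)^{K(p^r)}$ has dimension $\lfloor(r-a)/2\rfloor+1$ for $r\ge a$, and is
zero for $r<a$. Ramified quadratic twists of $\pi^+(\tau)$ have no paramodular
vectors. The $K(p^a)$-fixed vectors in
$|\cdot|^{-1/2}\tau\rtimes|\cdot|^{1/2}\supset\pi^+(\tau)$ form a line, spanned by
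a function whose value at $1$ is the newvector of $\tau$. See
\cite[Thm.~5.2.2, \S5.5, Table A.12]{RS}.

\begin{thm}\label{local}
Let $p^r$ be the exact power of $p$ dividing $n$, and let $\tau$ have conductor
$p^a$. Then $\pi^-(\tau)^{\Gamma_p}=0$. The space $\pi^+(\tau)^{\Gamma_p}$ has
dimension $\sigma_1(p^{r-a})$ if $r\ge a$, and is zero otherwise.
\end{thm}

\begin{proof}
In this proof all lattices and spaces are $p$-adic. Step $(ii)$ is modelled on the
lattice argument of Howe presented in \cite[Ch.~5]{MVW}.

$(i)$ By (B), the $\Sp(W)$-constituents of $\pi^-(\tau)$ are quotients of the Weil
representation $C_c^\infty(\mathbb D)\otimes C_c^\infty(\mathbb D)$. The compact
group $\SL(\Lambda^{(1)})\subset\Gamma_p$ acts on the first factor. An invariant
function and its Fourier transform are both supported in the maximal order
$\mathfrak o$. The function is therefore invariant under translation by
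$\mathfrak o^\vee\supsetneq\mathfrak o$, so it is zero. Hence
$\pi^-(\tau)^{\Gamma_p}=0$.

$(ii)$ Put $\pi=\pi^+(\tau)$. We claim that
\begin{equation}\label{span}
\pi^{\Gamma_p}=\sum_{\Lambda'}\pi^{\Sp(\Lambda')},
\end{equation}
where $\Lambda'$ runs through the integral lattices containing $\Lambda$. One
inclusion is clear, since $\Gamma_p$ preserves every $\Lambda'$.

By uniqueness of Langlands data, no nontrivial twist of $\pi$ is isomorphic to
$\pi$. So $\pi$ is irreducible under $\Sp(W)$. Let $Y=\Sp(W)/(\SL_2\times\SL_2)$ be
the space of nondegenerate planes in $W$. It is the quadric of vectors of norm one
in the quadratic space of $\mathrm{SO}(3,2)$. Applying the Whittaker functional in
(B) to the Weil representation gives a nonzero, hence surjective, map
$C_c^\infty(Y)\to\pi$. As $\Gamma_p$ is compact, it suffices to prove \eqref{span}
for $C_c^\infty(Y)$.

For $P\in Y$ choose a basis $x,y$ of $P\cap\Lambda^\vee$ with
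$\langle x,y\rangle=p^{j(P)}$. Then $j(P)\ge-r$, and the sets $\{j(P)\le j\}$ are
compact. The basis is unique up to $\SL_2(\Z_p)$, so it defines an
$\SL_2(\Z_p)$-orbit $o(P)\subset A^2$. By Lemma \ref{witt}(a), the pair $(j(P),o(P))$
determines the $\Gamma_p$-orbit of $P$.

Let $Z\subset A^2$ be $\SL_2(\Z_p)$-stable, with preimage
$\tilde Z\subset(\Lambda^\vee)^2$. Put
\[
f_{Z,j}(P)=\#\big(\{(x,y)\in\tilde Z\cap P^2:\langle x,y\rangle=p^j\}/\SL_2(\Z_p)\big).
\]
This vanishes for $j(P)>j$. For $j(P)=j$ it is $1$ if $o(P)\subset Z$, and $0$
otherwise. By induction on $j$, the $f_{Z,j}$ span $C_c^\infty(Y)^{\Gamma_p}$ as
soon as the indicator functions of the sets $Z$ span the $\SL_2(\Z_p)$-invariant
functions on $A^2$.

We use the following sets. Let $A_0\subset A$ be a subgroup isomorphic to
$\Z/p^i\oplus\Z/p^c$ with $c\le i$. Let $\delta$ generate
$\bigwedge^2A_0\cong\Z/p^c$, and put
\[
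Z=\{(\alpha,\beta)\in A_0^2:\alpha\wedge\beta=\delta\}.
\]
The generating pairs of $A_0$ with wedge $\delta$ form one orbit, and every orbit
arises in this way. For $c>0$ this orbit is $Z$. For $c=0<i$ it is
$A_0^2\setminus(pA_0)^2$. So these sets suffice.

Let $\Lambda'$ be the preimage of $p^cA_0$. The discriminant pairing on $A_0$
factors through $\bigwedge^2A_0$, so $p^cA_0$ is orthogonal to $A_0$. Hence
$\Lambda'$ is integral, and $A_0/p^cA_0\cong(\Z/p^c)^2$ is the full $p^c$-torsion of
$\Lambda'^\vee/\Lambda'$. The group $\Sp(\Lambda')$ acts on it with determinant one,
and $\bigwedge^2A_0=\bigwedge^2(A_0/p^cA_0)$. So $\Sp(\Lambda')$ preserves
$\tilde Z$ and fixes $f_{Z,j}$. This proves \eqref{span}.

$(iii)$ The centre acts trivially on $\pi$. So the paramodular group of $\Lambda'$
acts on $\pi^{\Sp(\Lambda')}$ through quadratic characters of the similitude, and by
(C) it acts trivially. In particular each lattice $\Lambda'$ of type $(1,p^a)$ has a
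fixed vector $v_{\Lambda'}\ne0$, unique up to scalars. We normalize these so that
$gv_{\Lambda'}=v_{g\Lambda'}$ for $g\in\Sp(W)$. For a lattice
$N\subset W_2=\Lambda^{(2)}\otimes\Q_p$ of Pfaffian $p^a$ write
$v_N=v_{\Lambda^{(1)}\oplus N}$. We claim that the $v_N$ are linearly independent.

Suppose there is a relation with all coefficients nonzero. Fix a lattice $N_0$ of
Pfaffian $p^a$, and let $i$ be minimal such that all lattices in the relation lie in
$p^{-i}N_0$. One of them contains a primitive vector $x$ of $p^{-i}N_0$. Comparing
Pfaffians shows that it equals $\Z_px+p^iN_0$. So it is the only one containing $x$.
Put $\ell=\Q_px$.

Realize the induced representation in (C) with the Siegel parabolic of
$\ell_1\oplus\ell$, where $\ell_1$ is a line in $\Lambda^{(1)}\otimes\Q_p$.
Evaluation at $1$ sends $v_{N_0}$ to a newvector $w\ne0$ of $\tau$. The Borel
subgroup of $\SL(W_2)$ preserving $\ell$ is transitive on the lattices $N$, and its
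unipotent radical lies in that of the Siegel parabolic. Thus, if
$N\cap\ell=p^j(N_0\cap\ell)$, evaluation sends $v_N$ to a nonzero multiple of
$\tau(\mathrm{diag}(1,p^j))w$. These translates of the newvector are linearly
independent. The value of $j$ for the lattice containing $x$ occurs only once in the
relation, which is a contradiction.

$(iv)$ If $r<a$, then \eqref{span} and (C) give $\pi^{\Gamma_p}=0$. Otherwise let
$\Lambda'\supset\Lambda$ have type $(1,p^{r'})$ with $r'\ge a$. Its overlattices of
type $(1,p^a)$ fall into $\lfloor(r'-a)/2\rfloor+1$ orbits under $\Sp(\Lambda')$,
according to the elementary divisors of the inclusion. The orbit sums of the
corresponding vectors are independent by $(iii)$. By (C) they span
$\pi^{\Sp(\Lambda')}$. Together with \eqref{span}, this shows that the $v_N$ with
$N\supset\Lambda^{(2)}$ are a basis of $\pi^{\Gamma_p}$. These $N$ are the
$\sigma_1(p^{r-a})$ overlattices of index $p^{r-a}$.
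\end{proof}

\begin{thm}
The Hodge numbers and the Picard number of $\At$ are those stated in the introduction.
\end{thm}

\begin{proof}
The space $X$ is a rational homology manifold. We have $H^1(\An,\Q)=0$, and
$H^2(\An,\Q)$ is pure of weight two. So there is an exact sequence
\[
0\to\Q^{A/\pm1}\to H^2(X,\Q)\to H^2(\An,\Q)\to0 .
\]
The set $A/\pm1$ has $(n^2+\gcd(n,2)^2)/2$ elements. The resolution adds the classes
of its $2+\frac32\kappa$ exceptional divisors. By Proposition \ref{van} all classes
have type $(1,1)$, so $b_2(\At)$ equals both $h^{1,1}$ and the Picard number.

By Theorem \ref{local} only the terms with all $e_p=+$ survive in \eqref{h11}. A
newform of level $t$ and root number $+1$ contributes $\sigma_1(n/t)$ if $t\mid n$,
and nothing otherwise. This gives $h^{1,1}$. Finally $c_1c_2/24=1-h^{3,0}$ and
$c_3=2+2h^{1,1}-2h^{3,0}-2h^{2,1}$.
\end{proof}

\noindent\emph{Table 2:} The invariants for small $n$
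{\small\[
\begin{array}{c|rrrrrrrrrrrr}
n&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
\nu(n)&1&1&1&1&1&1&2&1&2&2&2&1\\
c_1^3&-68&-30&46&168&436&706&1484&1616&3206&3544&5090&6000\\
c_3&108&116&180&182&220&208&224&184&112&16&-84&-296\\
h^{3,0}&0&0&0&0&0&0&0&0&1&3&4&11\\
h^{1,1}&53&60&101&110&153&167&246&225&342&324&410&425\\
h^{2,1}&0&3&12&20&44&64&135&134&286&314&449&563
\end{array}\]}

\section*{Part IV: Birational type and cusp forms}
\setcounter{section}{4}\setcounter{thm}{0}

\begin{cor}\label{pg}
The geometric genus of $\At$ is
\[
p_g=1+\frac{n-30}{5760}\,\mu+\frac s{96}+\frac\kappa{576}\big(25n-120+\eps(5n-36)\big).
\]
It is $0$ for $n\le12$, it is $1$ for $n=13$, and it is at least $2$ for $n\ge14$.
The space $\At$ is unirational if and only if $n\le12$.
\end{cor}

\begin{proof}
For $n\le16$ see table 2. For $n=17,\dots,29$ the values are
\[
19,\ 28,\ 49,\ 72,\ 99,\ 146,\ 210,\ 259,\ 381,\ 470,\ 613,\ 771,\ 1023 .
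\]
For $n\ge30$ no term is negative and $s>0$. Unirationality for $5\le n\le12$ is due
to Horrocks and Mumford \cite{HM}, Manolache and Schreyer \cite{MS}, and Gross and
Popescu \cite{GP1,GP2}.
\end{proof}

\begin{thm}\label{13}
For $n=13$ all plurigenera of $\At$ are equal to $1$.
\end{thm}

\begin{proof}
They are positive, since $p_g=1$. A nonzero $j$-canonical form gives a modular form
$\Phi$ of weight $3j$ that vanishes to order at least $j$ along $D$. Let $M$ be
primitive with $\pf M=m\le3$, and let $b$ be the order of $\Phi$ along $\Si_M$. For
general $z_3$ the coefficient of $z_2^b$ in $\Phi$ is a nonzero modular form in
$z_1$, of weight $3j+b$ for $\Gamma_M\cong\Gamma(m)$. It has order at least $j$ in
$e^{2\pi iz_1/m}$ at every cusp. The valence formula gives $3j+b\ge12j/m$. So
$b\ge9j,3j,j$ for $m=1,2,3$.

As $m$ is prime to $13$, the lattice $\Lambda$ is glued from $M$ and $M^\perp$ along
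all of $M^\vee/M$. Hence $i_M=|\SL_2(\Z/m)|=1,6,24$. By \eqref{vol}, the zeros just
found have intersection number
\[
(9+3\cdot6+24)\,j\,n\kappa/288=51j\,n\kappa/288
\]
with $L^2$. But $\mu=170\kappa$, so this is already $3jL^3$. Every prime divisor
meeting $\An$ has positive intersection with $L^2$. Hence $\Phi$ has no further
zeros on $\Si_2$. The quotient of two such forms is a holomorphic modular function,
and so is constant.
\end{proof}

\begin{thm}
If $n\ge14$ has a prime factor $p\ge11$, then $\At$ is of general type.
\end{thm}

\begin{proof}
Call a finite group \emph{large} if $\mathrm{PSL}_2(\mathbb F_p)$ is one of its
composition factors. The group $G=\SL_2(\Z/n)/\pm1$ is large and acts faithfully on
$\An$. A large group cannot act faithfully on any of the following.
\begin{itemize}
\item A curve of genus at most one.
\item A rational surface. By the classification in \cite{DI}, the nonabelian
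composition factors are among $A_5$, $A_6$ and $\mathrm{PSL}_2(\mathbb F_7)$.
\item A surface of Kodaira dimension $0$. Passing to the canonical cover of the
minimal model, we may assume that it is abelian or K3. In the first case the group
modulo translations lies in $\mathrm{GL}_2(\C)$. In the second, the symplectic
subgroup has cyclic quotient and its elements have order at most $8$ \cite{N}.
\item A regular surface of Kodaira dimension $1$, since the group preserves the
elliptic fibration over $\PP^1$.
\end{itemize}

By Corollary \ref{pg} the Kodaira dimension of $\At$ is positive. Suppose it is $1$
or $2$. Let $X'\to S$ be a smooth $G$-equivariant model of the Iitaka fibration,
with $X'$ lying over $\At$. Then a large group acts faithfully either on the general
fibre or on $S$. The fibre is a curve or surface of Kodaira dimension $0$, so the
first alternative is excluded. As $q(S)=0$, the list forces $S$ to be a surface of
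general type.

The general fibre is then an elliptic curve. Its image in $X$ must meet $D\cup R$.
Otherwise it would lift to a nonconstant map $\C\to\Si_2$, because $\Si_2\to\An$ is
unramified outside $R$. So some surface in $X'$ lying over $D\cup R$ dominates $S$.
This surface is an exceptional divisor, which is ruled, or it is birational to a
component of $D$ or $R$. The components of $D$ are dominated by elliptic surfaces.
Those of $R$ are covered by the rational curves $X(1)$ or $X(2)$. In every case the
surface is not of general type, a contradiction.
\end{proof}

\begin{thm}\label{dim}
For all $n\ge5$ and $k\ge4$ the space of cusp forms of weight $k$ has dimension
\[
\dim S_k(\Gamma)=t_0(k)+t_1(k)+t_2(k)+t_3(k).
\]
For $k=3$ one has to add $1$.
\end{thm}

\begin{proof}
We have $S_k(\Gamma)=H^0(\X,\OO(kL-D))$. The direct image of this sheaf on $X$
belongs to a Weil divisor $\Q$-linearly equivalent to $K_X+(k-3)L+cR$. Here
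$c=\frac12$ for even $k$ and $c=0$ for odd $k$. The pair $(X,cR)$ is klt, and $L$ is
nef and big. So for $k\ge4$ the higher cohomology vanishes by the Kawamata--Viehweg
theorem. For $k=3$ the dimension is $p_g=\chi(3)+1$.
\end{proof}

\begin{rk}
Two subsidiary statements of \cite{Z} need correction. For $n=p$ and $12\mid k$,
Theorem \ref{dim} agrees with the polynomial given there in the coefficients of
$k^3$, $k^2$ and $k$, but its constant term is smaller by $(p^2-1)/24$.

Also, the Picard number is $2p^2+2+\nu(p)$, so the lower bound $2p^2+4$ fails for
$p=5$ and $p=7$. This can be seen directly. Theorem \ref{dim} provides cusp forms of
weights $5$ and $4$, respectively. The argument of Theorem \ref{13} shows that they
vanish only on $R\cup D$. This gives one more relation among the divisors
considered in \cite{Z}.
\end{rk}

\end{document}
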